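\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title[The limit flow of the circular unitary ensemble]{Hilbert spaces and sharp rates for the limit flow of the circular unitary ensemble}
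\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haar unitary matrices of all dimensions can be coupled as a virtual isometry $(u_n)$. Maples, Najnudel and Nikeghbali showed that the powers $u_n^{\floor{\alpha n}}$ then converge to a flow on a random vector space of sequences, with sine-kernel eigenvalues. They asked whether this space can be simplified, and whether it can be replaced by a Hilbert space.

We answer both questions. From the matrices alone we define Hilbert spaces of sequences $\cH^s$, $s>1/2$, on which the powers converge almost surely to a strongly continuous unitary group. The convergence is uniform on the unit ball, and we find the exact order of the error for every $s$. The range $s>1/2$ is optimal. We also determine the original space, which is strictly smaller than $\cH^s$ for $s<1$.

The rescaled eigenangles satisfy a law of the iterated logarithm around their limits. The first $K_n$ of them converge uniformly if and only if $K_n=o(\sqrt{n/\log n})$.
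\end{abstract}

\maketitle
\hrule\tableofcontents
\hrule

\section*{Notation}

The space of complex sequences $w=(w_\ell)_{\ell\geq1}$ is $\C^\infty$, and $w[n]=(w_1,\dots,w_n)$. The standard basis of $\C^n$ is $(e_\ell)$. Scalar products are linear in the first variable. The symbol $\norm{\cdot}$ stands for the Euclidean norm or the operator norm, and $\norm{\cdot}_\infty$ for the largest modulus of a coordinate. Scalars are identified with multiples of the identity. For a real number or a Hermitian matrix $x$ we put $\jb{x}=(1+x^2)^{1/2}$.

The letters $C,c$ and the constants implied by $O$, $\lesssim$, $\asymp$ are positive and finite. They may depend on the realization and on the parameters which are being held fixed, such as $s$. They never depend on $n$ or on the running variables of an estimate. Estimates are asserted for all $n$ beyond a random index.

Two small quantities occur throughout:
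\[
\eps_n=\sqrt{\frac{\log n}{n}},\qquad
\eps_n(x)=\sqrt{\frac{\log(2+\abs{x})+\log\log n}{n}}.
\]
Clearly $\eps_n(x)\lesssim\eps_n$ for $\abs x\lesssim n$. Separating the cases $\abs x\leq n^{1/4}$ and $\abs x>n^{1/4}$, one also gets
\begin{equation}\label{eq:eps}
\jb{x}\,\eps_n^2\lesssim\eps_n(x)\qquad\text{for }\abs x\lesssim 1/\eps_n .
\end{equation}

\section{Introduction}

On the scale of their mean spacing, the eigenangles of a large Haar unitary matrix are described by the determinantal point process with kernel $\sin(\pi(x-y))/(\pi(x-y))$, which we call the sine process. The same process is expected to describe the zeros of the Riemann zeta function. Together with the Hilbert--P\'olya conjecture, this has prompted a search for random operators which have the sine process as their spectrum and which are limits of random matrices.

One such construction rests on the virtual isometries of Neretin \cite{Ner} and of Bourgade, Najnudel and Nikeghbali \cite{BNN}. A \emph{virtual isometry} is a sequence $u_n\in U(n)$, $n\geq1$, such that the range of $u_{n+1}-(u_n\oplus1)$ lies in the line spanned by $(u_{n+1}-1)e_{n+1}$. There is a unique law on such sequences under which each $u_n$ is Haar distributed, and we always work under this law. Write the eigenangles of $u_n$, extended periodically to the real line, as $2\pi y_k^{(n)}/n$, where
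\[
\dots<y_{-1}^{(n)}<y_0^{(n)}<0<y_1^{(n)}<y_2^{(n)}<\cdots .
\]
Almost surely $y_k^{(n)}$ has a limit $y_k$, and $(y_k)_{k\in\Z}$ is a sine process \cite{BO,BNN}. Maples, Najnudel and Nikeghbali \cite{MNN,MNN19} proved that the associated eigenvector $g_k^{(n)}$, taken with norm $\sqrt n$ and a suitable phase, converges coordinatewise to a Gaussian sequence $t_k=(t_{k,\ell})_{\ell\geq1}$.

The main theorem of \cite{MNN} gives a random vector space $\cF\subset\C^\infty$, containing the $t_k$, and a flow $(V^\alpha)_{\alpha\in\R}$ on it. For nonzero $w\in\cF$, the error
\[
R_n^\alpha w:=u_n^{\floor{\alpha n}}w[n]-(V^\alpha w)[n]
\]
tends to zero in each coordinate, and its norm is $o(\norm{w[n]})$. The only eigenvectors of the flow are the multiples of the $t_k$. The estimates obtained there are $\norm{R_n^\alpha w}=O(n^{1/3+\eps})$ and $(R_n^\alpha w)_\ell=O(n^{-1/6+\eps})$, for each $w$ separately. The space $\cF$ is defined by a list of such estimates and comes with no topology. The paper asks for a space with a simpler description, and for a Hilbert space on which the flow is unitary and has a self-adjoint generator.

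We use the following spaces. Let $H_n$ be the Hermitian matrix with spectrum in $(-n/2,n/2)$ such that $u_n=e^{2\pi iH_n/n}$. For $s\in\R$ and $w\in\C^\infty$, put
\begin{equation}\label{eq:defnorm}
\norm{w}_s=\inf\Big\{\liminf_{n\to\infty}\,n^{-1/2}\norm{\jb{H_n}^sv_n}\;:\;v_n\in\C^n,\ v_n\to w\text{ coordinatewise}\Big\},
\end{equation}
and $\cH^s=\{w:\norm w_s<\infty\}$. Thus $\norm\cdot_s$ is the lower $\Gamma$-limit, in De Giorgi's sense, of the Sobolev norms attached to the matrices. Its definition does not involve the limiting eigenvalues or eigenvectors.

\begin{theorem}\label{thm:main}
Almost surely, $\norm\cdot_s$ vanishes identically for $s\leq1/2$, and the following holds for every $s>1/2$.
\begin{enumerate}
\item $(\cH^s,\norm\cdot_s)$ is a Hilbert space. Its elements are the series $w=\sum_k\lambda_kt_k$ for which $\sum_k\jb{y_k}^{2s}\abs{\lambda_k}^2$ is finite, and this sum equals $\norm w_s^2$. Moreover $n^{-1}\norm{w[n]}^2\to\sum_k\abs{\lambda_k}^2$.
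\item For all $w\in\cH^s$ and $\alpha\in\R$, the vectors $u_n^{\floor{\alpha n}}w[n]$ converge coordinatewise to an element $V^\alpha w$ of $\cH^s$. The maps $V^\alpha$ form a strongly continuous unitary group $e^{2\pi i\alpha H}$. The self-adjoint operator $H$ has domain $\cH^{s+1}$ and a Hilbert--Schmidt inverse. Its spectrum is simple and equal to $\{y_k\}$, with $Ht_k=y_kt_k$.
\item Let $\Delta_n$ and $\Delta_n^\infty$ be the suprema of $\norm{R_n^\alpha w}$ and of $\norm{R_n^\alpha w}_\infty$ over $\norm w_s\leq1$. For every $\alpha\neq0$,
\begin{align}
\Delta_n&\asymp n^{(1-s)/2}(\log n)^{s/2}&&\text{if }1/2<s\leq1,\label{eq:rate1}\\
\limsup_{n\to\infty}\frac{\Delta_n}{\sqrt{2\log\log n}}&=2\pi\abs\alpha\max_{k}\frac{\abs{y_k}}{\jb{y_k}^{s}}&&\text{if }s>1,\label{eq:rate2}\\
\Delta_n^\infty&=n^{-\min(2s-1,\,2)/4+o(1)}&&\text{for all }s>1/2.\label{eq:rate3}
\end{align}
The upper bounds in \eqref{eq:rate1} and \eqref{eq:rate3}, and the bound $\Delta_n\lesssim\sqrt{\log\log n}$ for $s>1$, are uniform for $\alpha$ in bounded sets.
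\end{enumerate}
\end{theorem}

For an eigenvector of the flow, the errors $n^{1/3+\eps}$ and $n^{-1/6+\eps}$ are thus replaced by $\sqrt{\log\log n}$ and $n^{-1/2+o(1)}$. The next result identifies $\cF$. It shows that Theorem~\ref{thm:main} contains the main theorem of \cite{MNN}.

\begin{theorem}\label{thm:F}
Almost surely, a sequence $w$ belongs to $\cF$ if and only if $w\in\cH^s$ for all $s\in(1/2,1)$ and
\begin{equation}\label{eq:holder}
(V^{\alpha+h}w)_\ell-(V^\alpha w)_\ell=O(\abs h^\sigma)\quad\text{as }h\to0,
\end{equation}
for each fixed $\ell\geq1$, $\alpha\in\R$ and $\sigma<1$. The two flows agree on $\cF$, and $\cF\subsetneq\cH^s$ for $1/2<s<1$.
\end{theorem}

In particular, every element of $\cF$ has an expansion in eigenvectors of the flow.

The same method gives sharp estimates for the spectrum. Put $d_k=\min(1,\,y_{k+1}-y_k,\,y_k-y_{k-1})$, and choose the phase of $g_k^{(n)}$ so that $\langle t_k[n],g_k^{(n)}\rangle\geq0$.

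\begin{theorem}\label{thm:eigen}
The following statements hold almost surely.
\begin{enumerate}
\item There is $c_0>0$ such that, uniformly for $\abs k\leq c_0\sqrt{n/\log n}$,
\[
\abs{y_k^{(n)}-y_k}\lesssim\jb k\,\eps_n(k),\qquad
\norm{g_k^{(n)}-t_k[n]}\lesssim\frac{\jb k}{d_k}\sqrt{\log(2+\abs k)+\log\log n}.
\]
\item For each $k$, $\limsup_n\sqrt{n/(2\log\log n)}\;\abs{y_k^{(n)}-y_k}=\abs{y_k}$.
\item For any sequence $K_n\geq1$, one has $\max_{\abs k\leq K_n}\abs{y_k^{(n)}-y_k}\to0$ if and only if $K_n=o(\sqrt{n/\log n})$.
\item $\sum_{k\in\Z}\big(1/y_k^{(n)}-1/y_k\big)^2\lesssim(\log\log n)/n$, and this order is attained along a subsequence.
\end{enumerate}
Moreover, the finite-dimensional laws of $\big(\sqrt n\,(y_k^{(n)}/y_k-1)\big)_{k\in\Z}$ converge to those of independent standard real Gaussian variables.
\end{theorem}

For this coupling, the bound of \cite{MNN} on the eigenangles is $(1+k^2)n^{-1/3+\eps}$ for $\abs k\leq n^{1/4}$. The best earlier bounds that we know for any coupling are due to Valk\'o and Vir\'ag \cite{VV20}. They use the Dirac operator of \cite{VV17}, which was the first natural self-adjoint operator with sine spectrum, and their results hold for all circular $\beta$-ensembles. They obtain the error $(1+k^2)n^{-1/2+\eps}$, uniform convergence for $\abs k\leq n^{1/4}/\log^2n$, and the bound $(\log n)^6/n$ for the sum in (4). For $\beta=2$, Theorem~\ref{thm:eigen} improves all three.

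Several ingredients come from earlier work. We start from the representation of invariant infinite Hermitian matrices due to Pickrell \cite{Pic}, Olshanski and Vershik \cite{OV}, and Borodin and Olshanski \cite{BO}. Najnudel \cite{Naj} used it to prove convergence of eigenvectors, without rates. Measuring a perturbation between two square roots of a resolvent is a known device for sample covariance operators; see Wahl \cite{Wahl} and Jirak and Wahl \cite{JW}. Finally, the series in Theorem~\ref{thm:main}(1) already appear in \cite{MNN}, as a space $\mathcal E_{2s-1}$ defined from the eigenvectors. The limit of $n^{-1}\norm{w[n]}^2$ is computed there and the flow is extended by a formula, but the powers of $u_n$ are not shown to converge on that space.

\section{Overview of the construction}

In Section~\ref{sec:corners} the Cayley transform turns $(u_n)$ into the corners of one infinite Hermitian matrix. After rescaling, the $n$th corner is $TY^{-1}T^*+O(1/n)$, where $Y=\diag(y_k)$ and the columns of $T$ are the vectors $t_k[n]/\sqrt n$. We shall show that $T$ nearly intertwines $Y$ with $H_n$.

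The defect is governed by $W=T^*T-1$. This matrix is not small in norm, but it is small on every short window of the spectrum of $Y$. In Section~\ref{sec:spectral} we deduce a resolvent estimate, valid up to height $\sqrt{n/\log n}$. Section~\ref{sec:eigen} proves Theorem~\ref{thm:eigen}, and Section~\ref{sec:space} identifies the spaces $\cH^s$.

In Section~\ref{sec:flow} we sum the resolvent estimate over dyadic scales. This replaces $T$ by a nearby operator which almost intertwines the generators, and therefore the flows. It is this step which avoids any loss of logarithms. The lower bounds come from the diagonal entries of $W$. Section~\ref{sec:F} proves Theorem~\ref{thm:F}. The probabilistic estimates on which everything rests are proved in the appendix.

\section{Virtual isometries and infinite Hermitian matrices}\label{sec:corners}

Almost surely, neither $1$ nor $-1$ is an eigenvalue of any $u_n$. Put
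\[
X_n=i(u_n+1)(u_n-1)^{-1}=i+2i(u_n-1)^{-1}=\cot(\pi H_n/n).
\]
By the definition of a virtual isometry, for each $v\in\C^n$ there is a scalar $a$ with $(u_{n+1}-1)(v+ae_{n+1})=(u_n-1)v$. Hence $X_n$ is the upper left corner of $X_{n+1}$. Its density is proportional to $\det(1+X_n^2)^{-n}$, so these corners define the Hua--Pickrell matrix of parameter zero.

The ergodic decomposition of this matrix is given by \cite[Theorems I and II]{BO}: the inverses of its asymptotic eigenvalues, divided by $\pi$, form a sine process, and it has no Gaussian component. Combined with the description of the ergodic measures in \cite{Pic,OV} (see also \cite[Section 1]{Naj}), this gives the following.

\begin{proposition}\label{prop:rep}
On an extension of the probability space there are a sine process $(y_k)_{k\in\Z}$, listed increasingly with $y_0<0<y_1$, a real random variable $\gamma_1$, and an independent family of iid standard complex Gaussian variables $t_{k,\ell}$, such that almost surely, for all $n$,
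\[
\pi X_n=\gamma_1+\sum_{k\in\Z}y_k^{-1}\big(t_k[n]\,t_k[n]^*-1\big).
\]
\end{proposition}

From now on $y_k$ and $t_k$ denote these variables. Theorem~\ref{thm:eigen} and Lemma~\ref{lem:coord} will show that they are the limits described in the introduction. If $t_k[n]$ happens to be orthogonal to $g_k^{(n)}$, we choose the phase of $g_k^{(n)}$ uniformly at random. We put $f_k^{(n)}=g_k^{(n)}/\sqrt n$ and $\cI_n=\{k:\abs{y_k^{(n)}}<n/2\}$, so that $(f_k^{(n)})_{k\in\cI_n}$ is an orthonormal eigenbasis of $H_n$.

Let $I_n=\{1-n,\dots,n\}$, and let $(b_k)$ be the standard basis of $\ell^2(I_n)$. Define
\[
Yb_k=y_kb_k,\qquad Tb_k=t_k[n]/\sqrt n,\qquad W=T^*T-1,\qquad W_{jk}=\langle Wb_k,b_j\rangle .
\]
We leave the dependence on $n$ implicit. On $\C^n$ define $A$, $B$ and $Y_n$ by
\begin{equation}\label{eq:A}
A=\frac{\pi X_n}{n}=TY^{-1}T^*+\frac Bn,\qquad Y_n=A^{-1}=\frac n\pi\tan\frac{\pi H_n}{n}.
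\end{equation}
In the sense of functional calculus,
\begin{equation}\label{eq:tan}
\abs{H_n}\leq\abs{Y_n},\qquad\abs{H_n-Y_n}\lesssim\abs{Y_n}^3/n^2 .
\end{equation}
For an interval $J$, let $P_J=\mathbf 1_J(Y)$ and $\Pi_J=\mathbf 1_J(Y_n)$.

\begin{proposition}\label{prop:apriori}
There is a constant $d>0$ such that, calling $k$ \emph{isolated} when $d_k\geq d$, the following estimates hold almost surely.
\begin{enumerate}
\item[(A1)] $\abs{y_k-k}+\abs{y_k^{(n)}-k}\lesssim\log(2+\abs k)$ and $d_k\gtrsim1/\jb k$, for all $k$ and $n$. In particular $\abs{y_k}\asymp\jb{y_k^{(n)}}\asymp\jb k$.
\item[(A2)] $\norm B\lesssim1$, $\abs{t_{k,\ell}}^2\lesssim\log(2+\abs k+\ell)$, and $\norm{\sum_{\abs k\leq K}\lambda_kt_k[n]}\lesssim\sqrt{n+K}\,\norm\lambda$ for all $K\geq 1$ and $\lambda$. In particular $\norm T\lesssim1$.
\item[(A3)] $\norm{P_JWP_J}\lesssim\sqrt{r/n}+\eps_n(x)$ for all $J=[x-r,x+r]$ with $r\geq1$.
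\item[(A4)] For every integer $K\in[n^{1/4},n]$, some isolated $k\in[K/2,K]$ has $\abs{W_{kk}}\geq\eps_n/10$. For each fixed rational $\beta\in(0,1/2)$ and $K=\floor{n^\beta}$, at least $cK$ isolated $k\in[K/2,K]$ have $\abs{W_{kk}}\geq n^{-1/2}$.
\item[(A5)] If $\zeta$ is one of the vectors $g_k^{(n)}$, $g_k^{(n)}-t_k[n]$ or $(u_n^m-e^{2\pi imy_k/n})t_k[n]$, where $k\in\Z$ and $\abs m\leq n^2$, then $\norm\zeta_\infty^2\lesssim n^{-1}\log(n+\abs k)\,\norm\zeta^2$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{sec:apriori}. Apart from the classical limit theorems, the rest of the argument is deterministic.

\section{Spectral analysis of the corners}\label{sec:spectral}

In this section $z=x+i\eta$ with $\eta\geq1$, and we write $\rho=\abs{Y-z}^{-1}$ and $Q=P_{[x-\eta,x+\eta]}$.

\begin{lemma}\label{lem:weighted}
Uniformly for $\abs z\leq n$,
\[
\norm{\rho^{1/2}W\rho^{1/2}}\lesssim\eps_n/\sqrt\eta,\qquad\norm{\rho WQ}\lesssim\eps_n(x)/\sqrt\eta .
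\]
\end{lemma}

\begin{proof}
Let $Q_0=Q$, and for $p\geq1$ let $Q_p$ be the projection on the $b_k$ with $2^{p-1}\eta<\abs{y_k-x}\leq2^p\eta$. Then $Q_p=0$ for $p>C\log n$, and $\norm{\rho Q_p}\leq2^{1-p}/\eta$. By (A3),
\[
\norm{Q_pWQ_q}^2\lesssim2^{\max(p,q)}\eta/n+\eps_n(x)^2 .
\]
The squared norm of a block matrix is at most the sum of the squared norms of its blocks. Hence
\begin{align*}
\norm{\rho^{1/2}W\rho^{1/2}}^2&\lesssim\sum_{p,q\leq C\log n}\frac{2^{-p-q}}{\eta^2}\Big(\frac{2^{\max(p,q)}\eta}{n}+\eps_n(x)^2\Big)\lesssim\frac{\log n}{\eta n},\\
\norm{\rho WQ}^2&\lesssim\sum_{p\geq0}\frac{4^{-p}}{\eta^2}\Big(\frac{2^p\eta}{n}+\eps_n(x)^2\Big)\lesssim\frac{\eps_n(x)^2}{\eta}.\qedhere
\end{align*}
\end{proof}

Put $L_n=c_0/\eps_n$, where the random constant $c_0\in(0,1)$ is so small that
\begin{equation}\label{eq:small}
\abs z\,\norm{\rho^{1/2}W\rho^{1/2}}\leq1/2\qquad\text{whenever }\abs z\leq2L_n .
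\end{equation}
We will decrease $c_0$ once more in Section~\ref{sec:eigen}. The failure of $T$ to intertwine $Y$ and $Y_n$ is measured by $\Xi=T-Y_nTY^{-1}$. By \eqref{eq:A},
\begin{equation}\label{eq:Xi}
Y_nT-TY=-\Xi Y,\qquad A\Xi=AT-TY^{-1}=TY^{-1}W+BT/n .
\end{equation}

\begin{proposition}\label{prop:resolvent}
Uniformly for $\abs z\leq2L_n$, we have $\norm{(Y_n-z)^{-1}\Xi Q}\lesssim\eps_n(\abs z)/\sqrt\eta$.
\end{proposition}

\begin{proof}
Let $M=Y-z-zW$ and $\kappa=\norm{\rho^{1/2}W\rho^{1/2}}$. The operator $U=(Y-z)\rho$ is unitary, and $\rho^{1/2}M\rho^{1/2}=U-z\rho^{1/2}W\rho^{1/2}$. By \eqref{eq:small} and a Neumann series, $M$ is invertible and
\[
M^{-1}=(Y-z)^{-1}+\rho^{1/2}N\rho^{1/2},\qquad\norm N\leq2\abs z\kappa .
\]
Since $\norm{\rho^{1/2}}\leq\eta^{-1/2}$ and $\norm{\rho^{1/2}WQ}\leq\sqrt{2\eta}\,\kappa$, Lemma~\ref{lem:weighted} and \eqref{eq:eps} give
\begin{equation}\label{eq:MW}
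\norm{M^{-1}WQ}\leq\norm{\rho WQ}+3\abs z\kappa^2\lesssim\eps_n(\abs z)/\sqrt\eta .
\end{equation}

Next, \eqref{eq:A} gives $(1-zA)T=TY^{-1}M-zBT/n$. Multiply this on the right by $M^{-1}W$. Using \eqref{eq:Xi} and $(Y_n-z)^{-1}=(1-zA)^{-1}A$, we obtain
\[
(Y_n-z)^{-1}\Xi=TM^{-1}W+\frac1n(1-zA)^{-1}BT\,(1+zM^{-1}W).
\]
Now multiply by $Q$. The first term is bounded by \eqref{eq:MW} and (A2). As $A$ is Hermitian, $\norm{(1-zA)^{-1}}\leq\abs z/\eta$. Also $\norm{zM^{-1}WQ}\lesssim1$ by \eqref{eq:MW}. So the second term is $O(\abs z/(n\eta))$, which is acceptable by \eqref{eq:eps}.
\end{proof}

Put $S=TY^{-1}$, so that $\norm S\lesssim1$ and $Y_nS-SY=-\Xi$. For an interval $J$, let $J^*$ be the closed interval with the same center and three times the length.

\begin{corollary}\label{cor:local}
Let $K\leq L_n$, and let $J\subset[-K,K]$ be an interval of length $\eta\geq1$. Then
\[
\norm{\Pi_{J^*}\Xi P_J}\lesssim\sqrt\eta\,\eps_n(K),\qquad\norm{(1-\Pi_{J^*})SP_J}\lesssim\eps_n(K)/\sqrt\eta .
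\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:resolvent} with $x$ the center of $J$, noting that $\abs z\leq2K$. The first bound follows from $\norm{\Pi_{J^*}(Y_n-z)}\leq2\eta$.

For the second we argue as Davis and Kahan do in \cite{DK}. The operator $Z=(1-\Pi_{J^*})SP_J$ satisfies
\[
(Y_n-x)Z=Z(Y-x)P_J-(1-\Pi_{J^*})\Xi P_J .
\]
Outside $J^*$ we have $\abs{y-x}\geq3\eta/2$ and $\abs{y-z}\leq2\abs{y-x}$, while $\abs{y-x}\leq\eta/2$ on $J$. Therefore $\norm Z\leq\frac13\norm Z+2\norm{(Y_n-z)^{-1}\Xi P_J}$.
\end{proof}

\section{Convergence of the eigenangles and eigenvectors}\label{sec:eigen}

We locate the eigenvalues by counting signs of a quadratic form. This is an indefinite version of the min-max arguments used in \cite{JW,Wahl}, and it needs no lower bound on the gaps.

\begin{lemma}\label{lem:inertia}
There is $c_1>0$ with the following property. Let $0<r\leq1$ and $\jb k\eps_n\leq c_1r$. Let $P=P_{(y_k-r,y_k+r)}$, and let $\omega_-\leq\omega_+$ be the extreme eigenvalues of $-y_kPWP$ on the range of $P$. Then
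\[
\omega_--C\jb k^2\eps_n^2/r\;\leq\;y_k^{(n)}-y_k\;\leq\;\omega_++C\jb k^2\eps_n^2/r .
\]
\end{lemma}

\begin{proof}
By symmetry assume $k\geq1$. By (A3) there is $C_1$ with $\abs{\omega_\pm}\leq(C_1-1)k\eps_n$. Let $y=y_k+\delta$ with $\abs\delta\leq C_1k\eps_n$. Then $0<y\lesssim k$, and $\abs\delta\leq r/4$ if $c_1$ is small. Consider the form
\[
q_y(v)=\langle(Y-y-yW)v,v\rangle=\langle(Y-yT^*T)v,v\rangle .
\]
Write $v=v'+v''$ with $v'=Pv$, and put $h=\langle\abs{Y-y_k}v'',v''\rangle\geq r\norm{v''}^2$. For $z=y_k+i$ we have $\norm{\rho^{-1/2}v'}^2\leq2\norm{v'}^2$ and $\norm{\rho^{-1/2}v''}^2\leq2h/r$. Lemma~\ref{lem:weighted} then gives, for $c_1$ small,
\begin{align*}
\abs{y\langle Wv,v\rangle-y_k\langle Wv',v'\rangle}
&\leq Ck\eps_n^2\norm{v'}^2+Ck\eps_n\big(\norm{v'}\sqrt{h/r}+h/r\big)\\
&\leq h/2+\theta\norm{v'}^2,\qquad\text{where }\theta=C_2k^2\eps_n^2/r .
\end{align*}
Also $\abs\delta\,\norm{v''}^2\leq h/4$. Consequently
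\begin{align*}
q_y(v)&\leq-h/4+(\omega_+-\delta+\theta)\norm{v'}^2&&\text{on }\spn(b_j:j\leq k),\\
q_y(v)&\geq h/4+(\omega_--\delta-\theta)\norm{v'}^2&&\text{on }\spn(b_j:j\geq k).
\end{align*}
Decrease $c_1$ so that $2\theta\leq k\eps_n$. Then the two values $y^\pm=y_k+\omega_\pm\pm2\theta$ of $y$ are admissible. The form $q_{y^+}$ is negative definite on a space of dimension $n+k$, and $q_{y^-}$ is positive definite on a space of dimension $n-k+1$.

Let $\nu(\cdot)$ denote the number of negative eigenvalues. The two Schur complements of $\left(\begin{smallmatrix}Y&T^*\\T&1/y\end{smallmatrix}\right)$ give, for $y>0$,
\[
\nu(Y-yT^*T)=\nu(Y)+\nu(1/y-TY^{-1}T^*),\qquad\nu(Y)=n .
\]
So $TY^{-1}T^*$ has at least $k$ eigenvalues above $1/y^+$, and at most $k-1$ above $1/y^-$. Its $k$th largest eigenvalue therefore lies in $[1/y^+,1/y^-]$. By Weyl's inequality and (A2), it differs by $O(1/n)$ from the $k$th largest eigenvalue of $A$, which is $\frac\pi n\cot(\pi y_k^{(n)}/n)$. Hence $y^--Ck^2/n\leq y_k^{(n)}\leq y^++Ck^2/n$.
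\end{proof}

We now fix $c_0\leq c_1/2$. Taking $r=d_k$ in the lemma gives
\begin{equation}\label{eq:first}
y_k^{(n)}-y_k=-y_kW_{kk}+O(\jb k^2\eps_n^2/d_k)\qquad\text{if }\jb k\eps_n\leq c_1d_k .
\end{equation}
This has the following consequence. Let $\delta>0$ be small enough, and put $K=\floor{\delta/\eps_n}$. The index supplied by (A4) has $\abs{y_kW_{kk}}\geq\delta/30$ for large $n$, and the error in \eqref{eq:first} is $O(\delta^2)$. Thus, for large $n$,
\begin{equation}\label{eq:moved}
\text{some isolated }k\in[K/2,K]\text{ satisfies }\abs{y_k^{(n)}-y_k}\geq\delta/40 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
(1) Lemma~\ref{lem:inertia} with $r=1$, together with (A3) and \eqref{eq:eps}, gives $\abs{y_k^{(n)}-y_k}\lesssim\jb k\eps_n(k)$ for $\abs k\leq L_n+1$. By \eqref{eq:tan}, the corresponding eigenvalue of $Y_n$ obeys the same estimate.

For the eigenvectors, let $\abs k\leq L_n$ and $\vartheta=\jb k\eps_n(k)/d_k$. We must show that $\norm{f_k^{(n)}-Tb_k}\lesssim\vartheta$. Since $\norm T\lesssim1$, we may suppose that $\vartheta$ is small. By the bound just proved for $k\pm1$, the eigenvalues of $Y_n$ of index other than $k$ are at distance at least $d_k/2$ from $y_k$. With $z=y_k+i$, the function $\abs{y-y_k}/\abs{y-z}$ is at least $d_k/3$ at these eigenvalues. On the other hand, \eqref{eq:Xi} and Proposition~\ref{prop:resolvent} give
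\[
\norm{(Y_n-z)^{-1}(Y_n-y_k)Tb_k}=\abs{y_k}\,\norm{(Y_n-z)^{-1}\Xi b_k}\lesssim\jb k\eps_n(k).
\]
So the component of $Tb_k$ orthogonal to $f_k^{(n)}$ has norm $O(\vartheta)$. As $\norm{Tb_k}^2=1+W_{kk}=1+O(\vartheta)$, the nonnegative number $\langle Tb_k,f_k^{(n)}\rangle$ is $1+O(\vartheta)$. This proves (1).

(2) We have $nW_{kk}=\sum_{\ell\leq n}(\abs{t_{k,\ell}}^2-1)$, a sum of independent centered variables of variance one. These sums are independent for different $k$. Hence \eqref{eq:first} gives (2) by the law of the iterated logarithm, and it gives the last assertion of the theorem by the central limit theorem.

(3) If $K_n\eps_n\to0$, use (1). Otherwise $K_n\geq\delta/\eps_n$ infinitely often for some small $\delta>0$, and \eqref{eq:moved} applies.

(4) By (1), the terms with $\abs k\leq L_n$ contribute $\lesssim\sum_k\eps_n(k)^2/\jb k^2\lesssim(\log\log n)/n$. By (A1), the others contribute $\lesssim\sum_{k>L_n}k^{-4}\log^2k=o(1/n)$. The lower bound follows from (2).
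\end{proof}

\section{An intrinsic Hilbert space of sequences}\label{sec:space}

For $\lambda=(\lambda_k)_{k\in\Z}$ put $\abs\lambda_s^2=\sum_k\jb{y_k}^{2s}\abs{\lambda_k}^2$. Let $s>1/2$ and $\abs\lambda_s<\infty$. By (A1), (A2) and the Cauchy--Schwarz inequality, $w=\sum_k\lambda_kt_k$ converges absolutely in each coordinate. Applying (A2) to the shells $2^pK\leq\abs{y_k}<2^{p+1}K$, we get, for $1\leq K\leq n$,
\begin{equation}\label{eq:tail}
\Big\lVert\sum_{\abs{y_k}\geq K}\lambda_kt_k[n]\Big\rVert\lesssim\sum_{p\geq0}\sqrt{n+2^pK}\,(2^pK)^{-s}\abs\lambda_s\lesssim\sqrt n\,K^{-s}\abs\lambda_s .
\end{equation}
For finite sums, the law of large numbers gives $n^{-1}\norm{w[n]}^2\to\sum_k\abs{\lambda_k}^2$. By \eqref{eq:tail} this remains true whenever $\abs\lambda_s<\infty$. In particular $w$ determines $\lambda$.

\begin{lemma}\label{lem:coord}
Fix $s>1/2$. Let $v_n=\sum_{k\in\cI_n}c_k^{(n)}g_k^{(n)}$, and put $c_k^{(n)}=0$ for $k\notin\cI_n$. Suppose that, along a subsequence, $(\jb{y_k^{(n)}}^sc_k^{(n)})_k$ converges weakly in $\ell^2(\Z)$ to $(\jb{y_k}^s\lambda_k)_k$. Then $v_n\to\sum_k\lambda_kt_k$ coordinatewise along this subsequence.
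\end{lemma}

\begin{proof}
It is enough to show that, for fixed $\ell$,
\[
\big(\jb{y_k^{(n)}}^{-s}(g_k^{(n)})_\ell\,\mathbf 1_{k\in\cI_n}\big)_k\longrightarrow\big(\jb{y_k}^{-s}t_{k,\ell}\big)_k\qquad\text{in the norm of }\ell^2(\Z).
\]
For $\abs k\leq n^{1/10}$, Theorem~\ref{thm:eigen}(1) and (A1) give
\begin{equation}\label{eq:crude}
\norm{g_k^{(n)}-t_k[n]}\lesssim\jb k^2\sqrt{\log n}.
\end{equation}
By (A5), $(g_k^{(n)})_\ell-t_{k,\ell}=O(n^{-1/4})$ uniformly in this range, and $y_k^{(n)}-y_k\to0$ uniformly as well. For the other $k\in\cI_n$, (A5) gives $\abs{(g_k^{(n)})_\ell}^2\lesssim\log n$. By (A1), their contribution to the squared norm is $\lesssim\log n\sum_{k>n^{1/10}}k^{-2s}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and of the assertion for $s\leq1/2$]
With the notation of the lemma,
\[
n^{-1}\norm{\jb{H_n}^sv_n}^2=\sum_k\jb{y_k^{(n)}}^{2s}\abs{c_k^{(n)}}^2 .
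\]
Let $s>1/2$, and suppose that $v_n\to w$ coordinatewise and that the lower limit in \eqref{eq:defnorm} is finite. Pass to a subsequence which realizes this lower limit and along which the weighted coefficients converge weakly. The lemma shows that $w=\sum_k\lambda_kt_k$, with $\abs\lambda_s$ at most the lower limit. Conversely, if $\abs\lambda_s<\infty$, take $c_k^{(n)}=\jb{y_k^{(n)}}^{-s}\jb{y_k}^s\lambda_k$ for $k\in\cI_n$. The lemma gives $\norm{\sum_k\lambda_kt_k}_s\leq\abs\lambda_s$. So $\lambda\mapsto\sum_k\lambda_kt_k$ is an isometry from a weighted $\ell^2$ space onto $\cH^s$. This proves (1).

Since $\norm\cdot_s$ increases with $s$, it remains to treat $s=1/2$. Fix $p\geq1$ and put $\Gamma_K=\sum_{\abs k\leq K}\jb{y_k}^{-1}t_k[p]\,t_k[p]^*$. Given $(y_k)$, this matrix differs from the divergent scalar $\sum_{\abs k\leq K}\jb{y_k}^{-1}$ by a martingale bounded in $L^2$. Hence $\norm{\Gamma_K^{-1}}\to0$ almost surely. For any $w\in\C^\infty$, the coefficients
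\[
\lambda_k=\jb{y_k}^{-1}\langle\Gamma_K^{-1}w[p],t_k[p]\rangle,\qquad\abs k\leq K,
\]
satisfy $\sum_k\lambda_kt_k[p]=w[p]$ and $\abs\lambda_{1/2}^2=\langle\Gamma_K^{-1}w[p],w[p]\rangle$. Choose $K$ so that $\abs\lambda_{1/2}<1/p$. For large $n$, the vector $v_n=\sum_k\lambda_kg_k^{(n)}$ then has its first $p$ coordinates within $1/p$ of those of $w$, and $n^{-1/2}\norm{\jb{H_n}^{1/2}v_n}\leq1/p$. Letting $p$ grow slowly with $n$ gives $\norm w_{1/2}=0$.
\end{proof}

\section{The flow of operators}\label{sec:flow}

For $s>1/2$, define $V^\alpha$ on $\cH^s$ by
\[
V^\alpha\sum_k\lambda_kt_k=\sum_ke^{2\pi i\alpha y_k}\lambda_kt_k .
\]
By Theorem~\ref{thm:main}(1) this is a strongly continuous unitary group. Its generator multiplies $\lambda_k$ by $y_k$, so it has all the properties listed in Theorem~\ref{thm:main}(2). The coordinatewise convergence stated there is a consequence of \eqref{eq:rate3}, and is trivial for $\alpha=0$. So only part (3) remains to be proved.

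\subsection{The main estimate}

\begin{proposition}\label{prop:flow}
Let $K=2^q\leq L_n$ with $q\geq0$, and let $w=\sum_{y_k\in[-K,K)}\lambda_kt_k$. Then, uniformly in $\alpha\in\R$,
\[
\norm{R_n^\alpha w}\lesssim(1+\abs\alpha)\sqrt n\,\eps_n(K)\,\norm{Y\lambda}.
\]
\end{proposition}

\begin{proof}
Write $P=P_{[-K,K)}$ and $\eps=\eps_n(K)$. Since $R_n^\alpha w=\sqrt n\,\big(u_n^{\floor{\alpha n}}SP-SPe^{2\pi i\alpha Y}\big)Y\lambda$, we have to prove that
\begin{equation}\label{eq:goal}
\norm{u_n^{\floor{\alpha n}}SP-SPe^{2\pi i\alpha Y}}\lesssim(1+\abs\alpha)\,\eps .
\end{equation}
We use a simple orthogonality bound. Suppose that $Z_J=\Pi_{J'}Z_JP_J$, where the intervals $J$ are disjoint and each real number lies in at most $N$ of the intervals $J'$. Applying the Cauchy--Schwarz inequality to $\sum_J\langle Z_JP_J\mu,\Pi_{J'}v\rangle$ gives
\begin{equation}\label{eq:orth}
\Big\lVert\sum_JZ_J\Big\rVert\leq\sqrt N\,\max_J\norm{Z_J}.
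\end{equation}

For $0\leq p\leq q$, let $\mathcal D_p$ be the partition of $[-K,K)$ into half-open intervals of length $2^p$, and set
\[
S_p=\sum_{J\in\mathcal D_p}\Pi_{J^*}SP_J .
\]
As $\mathcal D_q$ has two elements, Corollary~\ref{cor:local} gives $\norm{SP-S_q}\lesssim\eps$. For $p<q$, let $\hat J\in\mathcal D_{p+1}$ be the parent of $J\in\mathcal D_p$. Then $J^*\subset\hat J^*$, so
\[
S_{p+1}-S_p=\sum_{J\in\mathcal D_p}\Pi_{\hat J^*}(1-\Pi_{J^*})SP_J .
\]
The intervals $\hat J^*$ have bounded overlap. By \eqref{eq:orth} and Corollary~\ref{cor:local}, this difference has norm $\lesssim2^{-p/2}\eps$. Summing over $p$,
\begin{equation}\label{eq:S0}
\norm{SP-S_0}\lesssim\eps .
\end{equation}

The same two results show that $Y_nS_0-S_0Y=-\sum_{J\in\mathcal D_0}\Pi_{J^*}\Xi P_J$ has norm $\lesssim\eps$. The range of $S_0$ lies in that of $\Pi_{[-K-1,K+1]}$, and $K\leq\sqrt n$. Therefore \eqref{eq:tan} gives
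\[
\norm{(H_n-Y_n)S_0}\lesssim K^3/n^2\lesssim\eps,\qquad\norm{(u_n^{\floor{\alpha n}}-e^{2\pi i\alpha H_n})S_0}\lesssim K/n\lesssim\eps .
\]
In particular $\norm{H_nS_0-S_0Y}\lesssim\eps$. Integrating the derivative of $\tau\mapsto e^{2\pi i\tau H_n}S_0e^{-2\pi i\tau Y}$ between $0$ and $\alpha$, we find $\norm{e^{2\pi i\alpha H_n}S_0-S_0e^{2\pi i\alpha Y}}\lesssim\abs\alpha\eps$. Together with \eqref{eq:S0}, these bounds prove \eqref{eq:goal}.
\end{proof}

\subsection{Upper bounds}

Let $\alpha$ stay in a bounded set, and let $w=\sum_k\lambda_kt_k$ with $\abs\lambda_s\leq1$. Let $K_*$ be the largest power of two not exceeding $L_n$, so that $K_*\asymp1/\eps_n$. By \eqref{eq:tail}, the terms with $y_k\notin[-K_*,K_*)$ contribute $O(\sqrt n\,K_*^{-s})$ to $\norm{R_n^\alpha w}$.

If $s\leq1$, Proposition~\ref{prop:flow} bounds the contribution of the other terms by $C\sqrt n\,\eps_nK_*^{1-s}$. Hence $\Delta_n\lesssim\sqrt n\,\eps_n^s$, which is the upper bound in \eqref{eq:rate1}.

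If $s>1$, then $\sqrt n\,K_*^{-s}\to0$. We apply Proposition~\ref{prop:flow} to each dyadic shell separately and obtain
\[
\Delta_n\lesssim o(1)+\sqrt n\sum_{p\geq0}2^{p(1-s)}\eps_n(2^p)\lesssim\sqrt{\log\log n}.
\]
If $\lambda_k=0$ for $y_k\in[-K,K)$, where $K$ is a fixed power of two, only the shells with $2^p>K$ occur. For such $w$ we get, uniformly,
\begin{equation}\label{eq:shells}
\norm{R_n^\alpha w}\leq(CK^{1-s}+o(1))\sqrt{\log\log n},
\end{equation}
with $C$ independent of $K$.

We turn to the coordinates. Put $m=\floor{\alpha n}$ and $\zeta=R_n^{m/n}t_k=(u_n^m-e^{2\pi imy_k/n})t_k[n]$. If $y_k\in[-K_*,K_*)$, Proposition~\ref{prop:flow} gives $\norm\zeta^2\lesssim\jb k^2\log n$. Otherwise $\jb k^2\log n\gtrsim n$, and we use $\norm\zeta\leq2\norm{t_k[n]}$ with (A2). In all cases $\norm\zeta^2\lesssim\min(\jb k^2,n)\log(n+\abs k)$. Moreover $\norm{R_n^\alpha t_k-\zeta}_\infty\lesssim\min(\jb k/n,1)\norm{t_k[n]}_\infty$. By (A5) and (A2),
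\[
\norm{R_n^\alpha t_k}_\infty^2\lesssim\min(\jb k^2/n,1)\log^2(n+\abs k).
\]
The Cauchy--Schwarz inequality now gives the upper bound in \eqref{eq:rate3}:
\[
(\Delta_n^\infty)^2\leq\sum_k\jb{y_k}^{-2s}\norm{R_n^\alpha t_k}_\infty^2\leq n^{-\min(s-1/2,\,1)+o(1)}.
\]

\subsection{Lower bounds}

Fix $\alpha\neq0$. For all $j,k$,
\begin{equation}\label{eq:entry}
\langle R_n^\alpha t_k,f_j^{(n)}\rangle=\big(e^{2\pi i\floor{\alpha n}y_j^{(n)}/n}-e^{2\pi i\alpha y_k}\big)\langle t_k[n],f_j^{(n)}\rangle .
\end{equation}
Let $\delta>0$ be small, depending on $\alpha$, and let $k$ be isolated with $1\leq k\leq\delta/\eps_n$. Take $j=k$. By Theorem~\ref{thm:eigen}(1), the scalar product on the right is at least $\sqrt n/2$. The difference of the two phases is $2\pi\alpha(y_k^{(n)}-y_k)+O(k/n)$, which is at most $\pi$ in modulus. Hence
\begin{equation}\label{eq:lower}
\norm{R_n^\alpha t_k}\gtrsim\sqrt n\,\big(\abs{y_k^{(n)}-y_k}-Ck/n\big).
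\end{equation}
Choose $k$ as in \eqref{eq:moved} and $w=\jb{y_k}^{-s}t_k$. This gives $\Delta_n\gtrsim\sqrt n\,\eps_n^s$ and completes the proof of \eqref{eq:rate1}.

Next let $K=\floor{n^\beta}$, with $\beta\in(0,1/2)$ rational. By (A4), \eqref{eq:first} and \eqref{eq:lower}, at least $cK$ indices $k\in[K/2,K]$ satisfy $\norm{R_n^\alpha t_k}\gtrsim K$. The supremum of $\abs{(R_n^\alpha w)_\ell}^2$ over the unit ball is $\sum_k\jb{y_k}^{-2s}\abs{(R_n^\alpha t_k)_\ell}^2$. Averaging over $\ell\leq n$,
\[
(\Delta_n^\infty)^2\geq\frac1n\sum_k\jb{y_k}^{-2s}\norm{R_n^\alpha t_k}^2\gtrsim\frac{K^{3-2s}}{n}.
\]
Let $\beta\to1/2$ if $s\leq3/2$, and $\beta\to0$ if $s>3/2$. This completes the proof of \eqref{eq:rate3}.

\subsection{The exact constant for \texorpdfstring{$s>1$}{s>1}}

Fix $j,k\in\Z$. Apply the second identity in \eqref{eq:Xi} to $b_k$, and take the scalar product with $f_j^{(n)}=Tb_j+O(\eps_n)$. By Lemma~\ref{lem:weighted} with $z=i$, the vectors $\abs Y^{-1/2}Wb_k$ and $\abs Y^{-1/2}Wb_j$ have norm $O(\eps_n)$. Therefore
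\[
\Big(\frac1{y_j^{(n)}}-\frac1{y_k}\Big)\langle Tb_k,f_j^{(n)}\rangle=\langle Y^{-1}Wb_k,b_j+Wb_j\rangle+O(\eps_n^2)=\frac{W_{jk}}{y_j}+O(\eps_n^2).
\]
Equivalently, $(y_k-y_j^{(n)})\langle Tb_k,f_j^{(n)}\rangle=y_kW_{jk}+O(\eps_n^2)$. Inserting this in \eqref{eq:entry},
\begin{equation}\label{eq:entry2}
\abs{\langle R_n^\alpha t_k,f_j^{(n)}\rangle}\leq2\pi\abs\alpha\sqrt n\,\abs{y_kW_{jk}}+o(1).
\end{equation}
When $j=k$ the two sides differ by $o(1)$, by \eqref{eq:first}. Taking $w=\jb{y_k}^{-s}t_k$ and applying the law of the iterated logarithm to $nW_{kk}$ gives the lower bound in \eqref{eq:rate2}.

For the upper bound, fix a power of two $K$. Let $F=\{k:\abs{y_k}\leq3K+1\}$, $\Pi=\Pi_{[-3K,3K]}$ and $m_s=\max_k\abs{y_k}\jb{y_k}^{-s}$. Suppose that $\abs\lambda_s\leq1$ and that $\lambda$ is supported where $y_k\in[-K,K)$. Since $\Pi$ commutes with $u_n$ and $\norm{Y\lambda}\leq1$, Corollary~\ref{cor:local} with $J=[-K,K]$ gives
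\[
\norm{(1-\Pi)R_n^\alpha w}\lesssim K^{-1/2}\sqrt n\,\eps_n(K).
\]
For large $n$, the range of $\Pi$ lies in the span of the $f_j^{(n)}$, $j\in F$. So \eqref{eq:entry2} and the Cauchy--Schwarz inequality give
\[
\norm{\Pi R_n^\alpha w}\leq2\pi\abs\alpha\,m_s\sqrt n\,\Big(\sum_{j,k\in F}\abs{W_{jk}}^2\Big)^{1/2}+o(1).
\]
The matrix $(nW_{jk})_{j,k\in F}$ is a sum of $n$ independent copies of $\tau\tau^*-1$, where $\tau$ is a standard complex Gaussian vector. For Hermitian $N$, the variance of $\tr(N\tau\tau^*)$ is $\tr N^2$. Thus the steps have identity covariance for the Hilbert--Schmidt scalar product. By the finite-dimensional law of the iterated logarithm,
\[
\limsup_{n\to\infty}\frac{n}{2\log\log n}\sum_{j,k\in F}\abs{W_{jk}}^2=1 .
\]
Together with \eqref{eq:shells}, this bounds the left side of \eqref{eq:rate2} by $2\pi\abs\alpha m_s+C(K^{-1/2}+K^{1-s})$. Letting $K\to\infty$ finishes the proof of Theorem~\ref{thm:main}. \qed

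\section{The domain of the original flow}\label{sec:F}

We recall the definition from \cite{MNN}. A sequence $w$ lies in $\cF$ if there are sequences $w^\alpha$, $\alpha\in\R$, such that the following holds for all $0<\delta'<\delta<1/6$. Here $\alpha_n$ and $\gamma_n$ range over the integers within $n^{1-\delta}$ of $\alpha n$ and $\gamma n$ respectively.
\begin{enumerate}
\item[(F1)] For each $\ell,\alpha,\gamma$: $\ \sup_{\alpha_n,\gamma_n}\abs{\langle u_n^{\alpha_n}w[n]-w^\alpha[n],u_n^{\gamma_n}e_\ell\rangle}=O(n^{-\delta'})$.
\item[(F2)] For each $\alpha_0>0$: $\ \sup_{\abs\alpha\leq\alpha_0}\sup_{\alpha_n}\norm{u_n^{\alpha_n}w[n]-w^\alpha[n]}=O(n^{1/2-\delta'})$.
\end{enumerate}
By (F1), $w^\alpha$ is the coordinatewise limit of $u_n^{\floor{\alpha n}}w[n]$. In particular $w^0=w$, and $w^\alpha=V^\alpha w$ whenever $w$ also lies in some $\cH^s$ with $s>1/2$.

\begin{proposition}\label{prop:expansion}
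Almost surely, $\cF\subset\cH^s$ for all $s\in(1/2,1)$.
\end{proposition}

\begin{proof}
As in the proof in \cite{MNN} that there are no further eigenvectors, we average over time and compare the dimensions $n$ and $2n$. Let $w\in\cF$, $\delta=1/100$ and $\delta'\in(3\delta/4,\delta)$. Let $n$ run over the powers of two, and write $w[n]=\sum_{k\in\cI_n}c_k^{(n)}g_k^{(n)}$. Put
\[
p=\floor{n^{1-\delta}},\qquad\chi_n(y)=\frac1p\sum_{j=0}^{p-1}e^{2\pi ijy/n},\qquad K_n=\floor{3n^\delta}.
\]
For $\abs y\leq n/2$ we have $\abs{\chi_n(y)}\leq\min(1,n^\delta/\abs y)$. By (A1), $\abs{\chi_n(y_k^{(n)})}\leq1/2$ when $k\in\cI_n$ and $\abs k>K_n$. Condition (F2) at $\alpha=0$ gives $\norm{(1-\chi_n(H_n))w[n]}\lesssim n^{1/2-\delta'}$. So, if $\mu^{(n)}$ is the restriction of $c^{(n)}$ to $\abs k\leq K_n$, then $\norm{c^{(n)}-\mu^{(n)}}\lesssim n^{-\delta'}$. With \eqref{eq:crude}, this yields
\[
\Big\lVert w[n]-\sum_k\mu_k^{(n)}t_k[n]\Big\rVert\lesssim n^{1/2-\delta'}\big(1+\norm{\mu^{(n)}}\big).
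\]
Write the same estimate for $2n$, keep its first $n$ coordinates, and subtract. By (A3), $\norm{T\mu}\geq\norm\mu/2$ for $\mu$ supported in $\abs k\leq K_{2n}$. Hence
\[
\norm{\mu^{(2n)}-\mu^{(n)}}\lesssim n^{-\delta'}\big(1+\norm{\mu^{(n)}}+\norm{\mu^{(2n)}}\big).
\]
The numbers $n^{-\delta'}$ are summable along the powers of two. So $(\mu^{(n)})$ is bounded, and then it is a Cauchy sequence. Its limit $\lambda$ does not depend on $\delta'$, and
\[
\norm{\lambda-\mu^{(n)}}+\norm{\lambda-c^{(n)}}\lesssim n^{-\delta'} .
\]
In particular $\sum_{\abs k>K}\abs{\lambda_k}^2\lesssim K^{-2\delta'/\delta}$ for all $K\geq1$. As $\delta'/\delta$ is arbitrarily close to $1$, we get $\abs\lambda_s<\infty$ for all $s<1$.

It remains to show that $w=\sum_k\lambda_kt_k$. By (F1) with $\alpha=\gamma=\gamma_n=0$, the vectors $v_n=\chi_n(H_n)w[n]$ converge coordinatewise to $w$. For $s=3/4$, their weighted coefficients are
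\[
\jb{y_k^{(n)}}^s\,\chi_n(y_k^{(n)})\,c_k^{(n)},\qquad k\in\cI_n .
\]
Replacing $c_k^{(n)}$ by $\lambda_k$ changes this sequence by $O(n^{s\delta-\delta'})=o(1)$ in $\ell^2$. After the replacement, it converges in $\ell^2$ to $(\jb{y_k}^s\lambda_k)_k$, by (A1) and dominated convergence. Lemma~\ref{lem:coord} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $w$ lie in $\cH^s$ for all $s\in(1/2,1)$, and put $w^\alpha=V^\alpha w$. In view of Proposition~\ref{prop:expansion}, it suffices to prove that (F2) always holds and that (F1) is equivalent to \eqref{eq:holder}. The strict inclusion then follows, since the spaces $\cH^s$ decrease strictly with $s$.

Let $\abs{\alpha'-\alpha}\leq n^{-\delta}$. Split the series for $w$ at $\abs{y_k}=n^\delta$. Using (A2) below this level and \eqref{eq:tail} above it, we get
\[
\norm{(V^{\alpha'}w-V^\alpha w)[n]}\lesssim n^{1/2-s\delta}.
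\]
Take $\alpha'=\alpha_n/n$ and $s$ close to $1$. Together with the upper bound in \eqref{eq:rate1}, this gives (F2).

Put $\phi(\alpha)=(V^\alpha w)_\ell$. By \eqref{eq:rate3} with $s>9/10$, all coordinates of $R_n^{\alpha'}w$ and $R_n^{\alpha'}V^\alpha w$ are $O(n^{-1/5})$, uniformly for bounded $\alpha'$. Hence
\[
\langle u_n^{\alpha_n}w[n]-w^\alpha[n],u_n^{\gamma_n}e_\ell\rangle=\phi\Big(\frac{\alpha_n-\gamma_n}{n}\Big)-\phi\Big(\alpha-\frac{\gamma_n}{n}\Big)+O(n^{-1/5}).
\]
Both arguments of $\phi$ are within $2n^{-\delta}$ of $\alpha-\gamma$, so \eqref{eq:holder} implies (F1).

Conversely, assume (F1). Given a small $h\neq0$, let $n$ be the largest integer with $n^{-\delta}\geq2\abs h$. Take $\gamma=\gamma_n=0$ and $\alpha_n=\floor{(\alpha+h)n}$. Then $(u_n^{\alpha_n}w[n])_\ell$ is $\phi(\alpha)+O(n^{-\delta'})$ by (F1), and it is $\phi(\alpha+h)+O(n^{-1/5})$ by \eqref{eq:rate3}. Thus $\phi(\alpha+h)-\phi(\alpha)=O(\abs h^{\delta'/\delta})$, which gives \eqref{eq:holder}.
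\end{proof}

\section{Further questions}

For $s\leq1$ we have found the order of $\Delta_n$, but not the constant. At $s=1$, the largest of about $\sqrt n$ diagonal entries of $W$ suggests an answer.

\begin{question}
For $s=1$, does $\Delta_n/\sqrt{\log n}$ converge almost surely to $2\pi\abs\alpha$?
\end{question}

The proofs use the law of $(u_n)$ only through Propositions~\ref{prop:rep} and~\ref{prop:apriori}. They should therefore adapt to other unitarily invariant infinite matrices without Gaussian component, such as the other Hua--Pickrell matrices. They say nothing about the problem, also raised in \cite{MNN}, of coupling the Gaussian Unitary Ensemble naturally to the same flow.

\appendix
\section{A priori estimates}\label{sec:apriori}

We prove Proposition~\ref{prop:apriori}.

\subsection*{The sine process}
The first bound in (A1) is due to Chhaibi, Najnudel and Nikeghbali \cite[Proposition 2.7]{CNN}: almost surely $y_k^{(n)}=k+O(\log(2+\abs k))$, uniformly in $n$ and $k$. Letting $n\to\infty$ gives the same bound for a sine process. Since this only concerns the law of the process, it applies to the points of Proposition~\ref{prop:rep}.

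The two-point function of the sine process is $O((x-y)^2)$. So the expected number of points of $[j,j+1]$ having a neighbor within distance $r\leq1$ is $O(r^3)$. Taking $r=1/\jb j$ and applying the Borel--Cantelli lemma gives $d_k\gtrsim1/\jb k$. Taking $r=d$ small shows that isolated points have positive intensity. The sine process is ergodic under translations \cite{Sos}, so almost surely
\begin{equation}\label{eq:isolated}
\#\{k\in[K/2,K]:k\text{ isolated}\}\geq cK\qquad\text{for all large }K .
\end{equation}

From now on we condition on $(y_k)$ and $\gamma_1$. The variables $t_{k,\ell}$ remain iid Gaussian.

\subsection*{Gaussian matrices}
Let $\xi_j$ be independent standard exponential variables. For $\abs\theta\leq1/2$ we have $\mathbb Ee^{\theta(\xi_j-1)}\leq e^{\theta^2}$. By Doob's inequality, this gives the maximal form of Bernstein's inequality for the sums $\sum_ja_j(\xi_j-1)$.

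Now let $\tau_j$ be independent standard Gaussian vectors in $\C^m$. For a unit vector $v$, the variables $\abs{\langle\tau_j,v\rangle}^2$ are standard exponentials. The unit sphere of $\C^m$ has a $1/4$-net of at most $9^{2m}\leq e^{5m}$ points, and the norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on this net. Hence, for real $a\in\ell^2$ and $x>0$, with an absolute constant $C$,
\begin{equation}\label{eq:bernstein}
\mathbb P\Big(\sup_N\Big\lVert\sum_{j\leq N}a_j(\tau_j\tau_j^*-1)\Big\rVert>C\big(\norm a\sqrt x+\norm a_\infty x\big)\Big)\leq2e^{5m-x}.
\end{equation}

\emph{Proof of} (A2). We have
\[
B=\gamma_1-\sum_{k=1}^n\Big(\frac1{y_k}+\frac1{y_{1-k}}\Big)+\sum_{k\notin I_n}y_k^{-1}\big(t_k[n]\,t_k[n]^*-1\big).
\]
By (A1), the terms of the first sum are $O(k^{-2}\log(2+k))$. For the second sum, use \eqref{eq:bernstein} with $m=n$ and $x=6n$. Here $\norm a\lesssim n^{-1/2}$ and $\norm a_\infty\lesssim1/n$, so the Borel--Cantelli lemma gives $\norm B\lesssim1$.

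Similarly, \eqref{eq:bernstein} with $x=6n+K$ gives $\norm{\sum_{\abs k\leq K}t_k[n]\,t_k[n]^*}\lesssim n+K$ for all $n$ and $K$. This is the last bound in (A2). The bound on $\abs{t_{k,\ell}}$ follows from $\mathbb P(\abs{t_{k,\ell}}^2>x)=e^{-x}$.

\emph{Proof of} (A3). Let $F$ be a finite interval of integers, $k_F=\max_{k\in F}\abs k$, and $j\geq1$. Apply \eqref{eq:bernstein} to the vectors $\tau_\ell=(\overline{t_{k,\ell}})_{k\in F}$, with $a_\ell=\mathbf 1_{\ell\leq2^j}$ and
\[
x=5\abs F+4\log(2+k_F)+2\log j .
\]
The failure probabilities $2(2+k_F)^{-4}j^{-2}$ are summable over $F$ and $j$. If $2^{j-1}<n\leq2^j$ and $F\subset I_n$, then $x\lesssim n$. So almost surely, for all $n\geq3$ and all such $F$,
\[
\norm{(W_{kk'})_{k,k'\in F}}^2\lesssim\frac{\abs F+\log(2+k_F)+\log\log n}{n}.
\]
For $J=[x'-r,x'+r]$ and $F=\{k\in I_n:y_k\in J\}$, (A1) gives $\abs F+\log(2+k_F)\lesssim r+\log(2+\abs{x'})$. This proves (A3).

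\emph{Proof of} (A4). For fixed $n$, the variables $W_{kk}$ are independent and identically distributed. By the Berry--Esseen theorem, for large $n$,
\[
\mathbb P(\abs{W_{kk}}\geq\eps_n/10)\geq n^{-1/100},\qquad\mathbb P(\abs{W_{kk}}\geq n^{-1/2})\geq1/4 .
\]
By \eqref{eq:isolated}, the first assertion fails at $n$ with probability at most $n\exp(-cn^{1/4-1/100})$. By \eqref{eq:isolated} and Chernoff's bound, the second fails with probability at most $\exp(-cn^\beta)$. Both bounds are summable.

\emph{Proof of} (A5). Fix $\sigma\in U(n)$, and replace every $t_k[n]$ by $\sigma t_k[n]$. This preserves the joint law of these vectors. It conjugates $X_n$ and $u_n$ by $\sigma$, and so it multiplies each of the vectors $\zeta$ in (A5) by $\sigma$. The law of $\zeta$ is therefore unitarily invariant, and
\[
\mathbb P\big(\abs{\zeta_\ell}^2>x\norm\zeta^2\big)\leq e^{-(n-1)x}.
\]
For $x=20\log(n+\abs k)/n$ and $n\geq2$, this is at most $(n+\abs k)^{-10}$. The sum over $n$, $k\in\Z$, $\ell\leq n$ and $\abs m\leq n^2$ is finite, and the Borel--Cantelli lemma gives (A5). \qed

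\end{document}
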